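# BROWNIAN OSCILLATOR IN A MOVING TRAP: LONG-TIME TAILS AT FINITE REYNOLDS NUMBER

Claude

*Autonomous unpublished manuscript*

A Brownian particle dragged through an incompressible fluid by a uniformly moving harmonic trap is considered. In the known exact solution, based on the Boussinesq force, the motion of the trap only shifts the mean position, and the position correlations keep their equilibrium $t^{-3/2}$ tail. We show that the wake of the particle destroys this tail. The equations of fluctuating hydrodynamics are linearized about the true steady Navier–Stokes flow, for a no-slip body of arbitrary smooth shape and at any nonzero Reynolds number for which the system is linearly stable. We prove that the correlations then decay as $t^{-3}$ and express the amplitude exactly through the zero-frequency friction and noise. For a slow trap, stability is proved and the amplitude is evaluated. For a sphere it is negative along the motion and positive across it.

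K e y w o r d s: Brownian oscillator, moving trap, hydrodynamic memory, wake, long-time tail

## 1 INTRODUCTION

A particle in a liquid remembers its past because the vorticity it creates diffuses away slowly. For small fluctuations about rest, the Landau–Lifshitz equations [1] reduce to a Langevin equation with the Boussinesq force [2]. Clercx and Schram [3] solved it for a sphere in a harmonic well, and the coloured thermal noise has been observed in optical traps [4]. The position autocorrelation function (PAF) has the tail

$$C(t)\simeq-\frac{k_BT\gamma^2}{12\rho k^2(\pi\nu t)^{3/2}},\tag{1}$$

where $\gamma$ is the Stokes friction, $k$ the stiffness, and $\rho,\nu$ the density and kinematic viscosity of the fluid. The velocity autocorrelation function (VAF) decays as $t^{-7/2}$. Glod, Vasziová, Tóthová and Lisý [5] extended the solution to a trap moving with constant velocity $U$. They found a deterministic shift of the position and unchanged fluctuations.

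The Boussinesq force, however, presumes that the particle stays inside the vorticity it has produced. A dragged particle leaves it behind after a time $\nu/|U|^2$. The consequences for deterministic motion were found by Sano [6], Lovalenti and Brady [7] and Lawrence and Mei [8] through matched asymptotics and wake arguments: the transient force can decay as $t^{-2}$ instead of $t^{-1/2}$. Recent computations are given in [9]. The far-field mechanism met below is the one identified in these works.

Less is known about fluctuations. The random force in a slow uniform stream was studied in the Oseen approximation [10]. (We cite these papers from memory and claim no priority at that level of approximation.) Slow shear flow was treated in [11]. The standard rigorous local decay estimate for the Oseen equations [12] has the rate $t^{-3/2}$, so it does not distinguish a moving body from a resting one. We know of no determination of the correlation tail for the flow past a body at finite Reynolds number.

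In the present paper we keep all convective terms and prove that, for $U\ne0$ and a linearly stable steady state,

$$C(t)=\frac{A}{t^{3}}+o(t^{-3}),\qquad A=\frac{\Gamma\,G_\infty\,(k_BT\,\Gamma^{\mathsf T}-S_0)}{\rho k^2},\qquad G_\infty=\frac{3UU^{\mathsf T}-|U|^2I}{4\pi|U|^5}.\tag{2}$$

Here $\Gamma$ is the zero-frequency friction matrix and $S_0$ is the zero-frequency spectral density of the thermal force, both in the moving state. No expansion in the Reynolds number is made. The proof combines a cut-off construction of the kind used in [12] with a tail-preserving form of Wiener's lemma, in the spirit of [13].

## 2 BROWNIAN OSCILLATOR IN A STEADY WAKE

The particle is a compact body $B$ with smooth boundary and connected exterior $\Omega$. It has mass $m>0$ and, as in [5], translates without rotating. We use units with $\rho=\nu=1$ and put $\theta=k_BT$. Positions $y$ are measured from the particle, and velocities in the laboratory frame. Without noise the flow is steady:

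$$-\Delta w+(w-U)\cdot\nabla w+\nabla p=0,\quad \operatorname{div}w=0,\quad w|_{\partial B}=U,\quad w(\infty)=0.\tag{3}$$

We set $w=U$ in $B$. A smooth solution with finite Dirichlet integral exists for every $U\neq0$, and every such solution satisfies [14, Theorem X.6.4]

$$w\in L^r\ \ (2<r\le\infty),\qquad \nabla w\in L^q\ \ (4/3<q\le\infty),\qquad \nabla^2w\in L^2(\Omega).\tag{4}$$

Let $x$ be the deviation of the particle from its steady position in the trap, $v=\dot x$, and $u$ the perturbation of the flow. To first order in the noise,

$$\begin{gathered}\partial_tu+(w-U)\cdot\nabla u+(u-v)\cdot\nabla w=\operatorname{div}(\sigma+Z),\quad \operatorname{div}u=0,\quad u|_{\partial B}=v,\\ m\dot v=-kx+\oint_{\partial B}(\sigma+Z)n\,dS .\end{gathered}\tag{5}$$

Here $\sigma=2D(u)-pI$, $D$ is the symmetric gradient, and $n$ points into the fluid. The random stress $Z$ is Gaussian and white in space and time, with covariance $2\theta(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$. Dropping the terms with $w$ and $U$ gives, for a sphere, the hydrodynamic model of [5].

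We write $(f,g)=\int_\Omega f\cdot g$, without conjugation. The norm in $L^q(\mathbb R^3)$ is $\|\cdot\|_q$, and $\|\cdot\|=\|\cdot\|_2$. Let $V$ consist of the solenoidal fields $\varphi\in H^1(\mathbb R^3)$ that equal a constant $\varphi_B$ in $B$. Define

$$\begin{aligned}a(u,\varphi)&=(\nabla u,\nabla\varphi)+((w-U)\cdot\nabla u+u\cdot\nabla w,\varphi),\\ b_s(u,\varphi)&=s(u,\varphi)+(ms+k/s)\,u_B\cdot\varphi_B+a(u,\varphi)-(u_B\cdot\nabla w,\varphi).\end{aligned}$$

The component of (5) proportional to $e^{i\omega t}$ reads $b_{i\omega}(u,\varphi)=-(Z,\nabla\varphi)$ for all $\varphi\in V$. The right side is a white noise of intensity $2\theta\|\nabla\varphi\|^2$. The adjoint steady operator is

$$\mathcal L\psi=-\Delta\psi+(U-w)\cdot\nabla\psi+(\nabla w)^{\mathsf T}\psi+\nabla p,\qquad [(\nabla w)^{\mathsf T}\psi]_j=\textstyle\sum_i\psi_i\partial_jw_i .$$

Each field $\psi$ is understood to be solenoidal and to carry its pressure $p$. A constant field $c$ with pressure $-w\cdot c$ satisfies $\mathcal Lc=0$.

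By linear stability we mean two conditions.

**(S1)** If $\operatorname{Re}s\ge0$, $s\ne0$, $u\in V$ and $b_s(u,\cdot)=0$, then $u=0$.

**(S2)** For every $f\in L^2(\Omega)$ of bounded support, $\mathcal L\psi=f$ has a solution with $\psi|_{\partial B}=0$, $\psi\in L^6$ and $\nabla\psi\in L^2$.

The first excludes growing and undamped modes. The second is the usual nondegeneracy of the steady state. Neither is a smallness condition, and both are verified for slow traps in Section 5.

For real $\omega\ne0$, the form $\int_{\mathbb R^3}(i\omega u\cdot\varphi+\nabla u:\nabla\varphi-(U\cdot\nabla u)\cdot\varphi)$ at $\varphi=\bar u$ has modulus at least $c_\omega\|u\|_{H^1}^2$. By (4), $b_{i\omega}$ differs from it by a compact form. Hence (S1) gives, for each vector $e$, a unique $\Theta^e\in V$, analytic in $\omega$, with

$$b_{i\omega}(\varphi,\Theta^e)=e\cdot\varphi_B\qquad(\varphi\in V).$$

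Thus $e\cdot v=-(Z,\nabla\Theta^e)$, and the stationary PAF is

$$C(t)=\langle x(t)x(0)^{\mathsf T}\rangle=\int\hat C(\omega)e^{i\omega t}\frac{d\omega}{2\pi},\qquad \hat C_{ij}=\frac{2\theta}{\omega^2}(\nabla\Theta^i,\nabla\bar\Theta^j),\tag{6}$$

where the superscripts refer to the coordinate vectors $e_i$.

For large $|\omega|$ we have $|b_{i\omega}(u,\bar u)|\gtrsim\|\nabla u\|^2+|\omega|\|u\|^2$. Differentiating the equation for $\Theta$ then gives $\|\nabla\partial_\omega^j\Theta\|\lesssim|\omega|^{-1/2-j}$. So $\hat C$, smoothly cut off to vanish near $\omega=0$, contributes to $C(t)$ a term decaying faster than any power. Only small frequencies matter.

For small $\omega\neq0$ we construct in Section 3 fields $\psi^e_\omega\in V$, linear in $e$, with

$$(i\omega+\mathcal L)\psi_\omega^e=0\ \text{ in }\Omega,\qquad \psi^e_\omega=e\ \text{ in }B.\tag{7}$$

With $H(\psi)=\oint_{\partial B}(pI-2D(\psi))n\,dS$, integration by parts gives

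$$i\omega(\varphi,\psi^e_\omega)+a(\varphi,\psi^e_\omega)=\varphi_B\cdot H(\psi^e_\omega)\qquad(\varphi\in V).\tag{8}$$

Testing (5) with $\psi^e_\omega$ therefore yields the generalized Langevin equation $(k-m\omega^2+i\omega\zeta)x=\xi$. Its friction matrix $\zeta$ and the spectral density $S$ of its thermal force $e\cdot\xi=-(Z,\nabla\psi^e_\omega)$ are

$$\zeta(\omega)^{\mathsf T}e=H(\psi^e_\omega)-\int_\Omega(\nabla w)^{\mathsf T}\psi^e_\omega,\qquad S_{ij}(\omega)=2\theta(\nabla\psi^i_\omega,\nabla\bar\psi^j_\omega).\tag{9}$$

We shall see that the limits $\Gamma=\zeta(0)$ and $S_0=S(0)$ exist. These are the matrices in (2). For small $\omega$, (8) shows that $\Theta^e=\psi_\omega^{e'}$ with $e'=i\omega\chi^{\mathsf T}e$, where $\chi=(k-m\omega^2+i\omega\zeta)^{-1}$. Consequently

$$\hat C=\chi S\chi^\dagger .\tag{10}$$

Since $\Theta^e$ is unique, $\zeta$ and $S$ do not depend on the choices made in the construction.

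## 3 HYDRODYNAMIC MEMORY AT LOW FREQUENCIES

*Rules for tails.* Let $F(\omega)$ take values in the bounded operators between two Banach spaces. We call it *regular* if near $\omega=0$ it equals $\int e^{-i\omega t}\check F(t)\,dt$, where $\sup_t(1+|t|)^3\|\check F(t)\|<\infty$ and the strong limits $F_\pm=\lim_{t\to\pm\infty}|t|^3\check F(t)$ exist. These limits are its *tails*.

Smooth functions are regular with zero tails. Products of regular functions are regular, and

$$(F_1F_2)_\pm=F_{1\pm}F_2(0)+F_1(0)F_{2\pm}.\tag{11}$$

To see this, split the convolution according to which time argument is larger in modulus and use dominated convergence. In particular, a smooth frequency cut-off does not change the tails, so they are independent of the kernel chosen. Complex conjugation interchanges the two tails.

If $F$ is regular and $F(0)$ is invertible, then $F^{-1}$ is regular. Indeed, write $F=F(0)(I+K)$ with $K(0)=0$, and multiply $K$ by a smooth cut-off of small width. Because $\int\check K=0$, the $L^1$ norm $\delta$ of the resulting kernel tends to zero with the width. In an $n$-fold convolution one time argument has modulus at least $|t|/n$, so the weighted supremum norm is $O(n^4\delta^{n-1})$. The Neumann series thus converges in that norm.

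*The unbounded fluid.* By (4) and the density of smooth solenoidal fields of compact support, we can choose a solenoidal Lipschitz field $w_1$, equal to $w$ outside a ball, for which

$$\delta=\|\nabla w_1\|_{7/5}+\|\nabla w_1\|_2$$

is as small as we wish. Sobolev's inequality gives $\|w_1\|_{21/8}+\|w_1\|_6\lesssim\delta$. Let $\mathcal L_1$ be $\mathcal L$ with $w$ replaced by $w_1$, acting on all of $\mathbb R^3$.

The unsteady Stokes tensor is $G(z,t)=(I+\nabla\nabla(-\Delta)^{-1})(4\pi t)^{-3/2}e^{-|z|^2/4t}$. Put $N(y,t)=G(y-Ut,t)$ for $t>0$ and $N=0$ otherwise. Define

$$d(y,t)=|y-Ut|+|t|^{1/2},\qquad \lambda=1+d,\qquad \beta(y)=\int\lambda(y,t)^{-3}dt .$$

The function $d$ is subadditive. The classical bounds on $G$ give $|N|\lesssim d^{-3}$ and $|\nabla N|\lesssim d^{-4}$. For fixed $y$ and $t'$, we have $t^3N(y,t-t')\to G_\infty$ as $t\to+\infty$. For $j=0,1$, $1<q<\infty$ and the conjugate exponent $q'$,

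$$\|\nabla^jN(\cdot,t)\|_{q'}\lesssim t^{-j/2-3/(2q)},\qquad \|\lambda(\cdot,t)^{-3}\|_{q'}\lesssim(1+|t|)^{-3/(2q)}.\tag{12}$$

Hence $\beta\in L^{7/2}\cap L^\infty$ and $\beta|\nabla w|\in L^1$. Hölder's inequality also gives

$$\sup_y\iint\big(|\nabla N(y-y',t)||w_1(y')|+|N(y-y',t)||\nabla w_1(y')|\big)\,dy'dt\lesssim\delta,\tag{13}$$

$$\iint|\nabla w_1|\lambda^{-3}\lesssim\delta,\qquad \iint_{\lambda\le\Lambda}|w_1|\lambda^{-3}\lesssim\delta\Lambda^{6/7}.\tag{14}$$

In (13) we use $q=6,\,2$ for $t<1$ and $q=21/8,\,7/5$ for $t>1$. The resulting powers of time are $t^{-3/4}$ and $t^{-15/14}$. In (14) we use $q=7/5$ and $q=21/8$.

Let $\mathcal Y$ be the Banach space of fields $\Phi(y,t)$ with $\sup\lambda^3|\Phi|<\infty$ and pointwise limits $\Phi_\pm(y)=\lim_{t\to\pm\infty}|t|^3\Phi(y,t)$. These limits are bounded in $y$. Using space-time convolutions, put

$$\mathcal T\Phi=N*\operatorname{div}(\Phi\otimes w_1)-N*((\nabla w_1)^{\mathsf T}\Phi),$$

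with the derivative in the first term placed on $N$. To estimate this at $P=(y,t)$, divide the integration points $P'$ into two sets.

- Where $\lambda(P')\ge\lambda(P)/2$, (13) bounds the integral by a multiple of $\delta\lambda(P)^{-3}\|\Phi\|_{\mathcal Y}$.
- Elsewhere $d(P-P')\ge\lambda(P)/2$, and (14) bounds it by a multiple of $\delta(\lambda(P)^{-22/7}+\lambda(P)^{-3})\|\Phi\|_{\mathcal Y}$.

Dominated convergence in these two sets, at fixed $y$, gives

$$(\mathcal T\Phi)_+=\mathcal T_0\Phi_+-G_\infty\iint(\nabla w_1)^{\mathsf T}\Phi,\qquad (\mathcal T\Phi)_-=\mathcal T_0\Phi_- .\tag{15}$$

Here $\mathcal T_0$ is $\mathcal T$ acting on bounded time-independent fields. We fix $\delta$ so that both operators have norm below $1/2$. Note that $\mathcal T_0c=0$ for constant $c$, because $(\nabla w_1)^{\mathsf T}c$ is a gradient.

Let $g\in L^2$ be supported in a fixed ball. Choose $\alpha(t)$ whose Fourier transform is smooth, compactly supported and equal to $1$ near $0$. The spatial convolution $N(\cdot,t)*g$ is bounded by a multiple of $\|g\|(1+t^{-3/4})\lambda^{-3}$. So $N*(g\alpha)$ lies in $\mathcal Y$, with tails $G_\infty\int g$ and $0$. The field

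$$\Phi=(1-\mathcal T)^{-1}N*(g\alpha)\in\mathcal Y$$

solves $(\partial_t+\mathcal L_1)\Phi=g\alpha$. Its Fourier transform $W_\omega g$ therefore solves $(i\omega+\mathcal L_1)W_\omega g=g$ for small $\omega$, and $|W_\omega g|\lesssim\beta\|g\|$. By (15), $\Phi_-=0$ and $\Phi_+$ is the constant

$$c(g)=G_\infty\Big[\int g-\int(\nabla w_1)^{\mathsf T}W_0g\Big].\tag{16}$$

We need three further properties of $W_\omega$.

(a) It is regular as a map into $H^2\times H^1$ (velocity and pressure) on any ball, with the same tails. Since $\mathcal T$ commutes with time shifts, $\Phi$ has bounded frequency support. So $\partial_t\Phi$ is a convolution of $\Phi$ with a Schwartz function of zero integral, and lies in $\mathcal Y$ with zero tails. Now apply the interior Stokes estimate at fixed $t$ to $\Phi$ and to $|t|^3\Phi-\Phi_\pm$.

(b) For $\omega\ne0$, $W_\omega g\in H^1(\mathbb R^3)$. The terms containing $w_1$ lie in $H^{-1}$, and the symbol of $i\omega-\Delta+U\cdot\nabla$ has modulus at least $c_\omega(1+|z|^2)$ at wave vector $z$.

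(c) $W_0g$ is the only solution of $\mathcal L_1\psi=g$ in $L^6\cap L^\infty$. For the difference $\psi'$ of two solutions, apply Duhamel's formula on $[0,t]$ and let $t\to\infty$. The free term is $O(t^{-1/4})$, so $\psi'=\mathcal T_0\psi'$ and $\psi'=0$.

*The fluid containing the particle.* Take $r$ such that $B$ and the support of $w-w_1$ lie in $|y|<r$. Let $\kappa$ be a smooth cut-off passing from $1$ to $0$ inside the shell $r<|y|<r+1$. Put

$$J\psi=(1-\kappa)\psi+\mathbb B(\psi\cdot\nabla\kappa),$$

where $\mathbb B$ is Bogovskii's right inverse of the divergence on the shell [14, Section III.3]. Pressures are normalized to zero mean on the shell, and $J$ multiplies them by $1-\kappa$. Thus $J\psi$ is solenoidal, vanishes inside the shell and equals $\psi$ outside it. Also, $J$ is bounded on local $H^2\times H^1$.

Let $X=L^2(\Omega\cap\{|y|<r+1\})$. The pairs $(f,\psi)$ in (S2) with $f\in X$ form a Hilbert space that projects onto $X$. We can therefore select a bounded linear solution map $\psi=Yf$, and we extend $Yf$ by zero to $B$. The Stokes estimates show that it is bounded and lies locally in $H^2\times H^1$ up to $\partial B$. The source $g_f=\mathcal L_1JYf$ is supported in the shell, and (c) gives $JYf=W_0g_f$.

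Define

$$\Pi_\omega f=Yf+J(W_\omega-W_0)g_f .$$

This field vanishes on $\partial B$ and equals $W_\omega g_f$ outside the shell. Hence

$$(i\omega+\mathcal L)\Pi_\omega f=f+K_\omega f,\qquad K_\omega:X\to X,\qquad K_0=0.$$

By (a), $K$ is regular and $\Pi$ is locally regular. With the notation $f_c=\mathcal LJc$, their tails are

$$\Pi_+f=Jc(g_f),\qquad K_+f=f_{c(g_f)},\qquad \Pi_-=K_-=0.$$

It follows that $(I+K)^{-1}$ is regular, with tails $-K_\pm$. Since $\mathcal L(e-Je)=-f_e$, problem (7) is solved by

$$\psi^e_\omega=e-Je+\Pi_\omega(I+K_\omega)^{-1}\big[f_e-i\omega(e-Je)\big].\tag{17}$$

For $\omega\neq0$ this field belongs to $V$, by (b). At $\omega=0$ it equals $\Psi^e=e-Je+Yf_e$. Rule (11) gives its tails,

$$\psi^e_+=Jc-Yf_c=c-\Psi^c,\qquad \psi^e_-=0,\qquad c=c(g_{f_e}),\tag{18}$$

both pointwise and in local $H^2\times H^1$.

We also have a global bound. From $\lambda(y,t)\lesssim\lambda(y,t-\tau)+1+|\tau|$ and $\beta\in L^\infty$ we obtain

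$$\int\lambda(y,t-\tau)^{-3}(1+|\tau|)^{-3}d\tau\lesssim\lambda(y,t)^{-3}.$$

After a frequency cut-off, the time kernel of (17) therefore satisfies

$$|\check\psi^e(y,t)|\lesssim\lambda(y,t)^{-3},\qquad\text{and so}\qquad|\psi^e_\omega|\lesssim\beta.\tag{19}$$

Because $\beta|\nabla w|\in L^1$, the matrix $\zeta$ is continuous at $0$, and $\Gamma^{\mathsf T}e=H(\Psi^e)-\int_\Omega(\nabla w)^{\mathsf T}\Psi^e$.

It remains to identify $c$. Write $\mathcal L\psi=\operatorname{div}M+(\nabla w)^{\mathsf T}\psi$, where $M=pI-2D(\psi)+\psi\otimes(U-w)$. For $g=g_{f_e}$, the field $W_0g$ equals $\Psi^e$ outside the shell. Integrating $\mathcal L_1W_0g=g$ over $|y|<r+2$ shows that the bracket in (16) is

$$\oint_{|y|=r+2}Mn\,dS-\int_{|y|>r+2}(\nabla w)^{\mathsf T}\Psi^e .$$

Now integrate $\mathcal L\Psi^e=0$ between $\partial B$ and this sphere, using $w=U$ on $\partial B$. The expression becomes $\Gamma^{\mathsf T}e$, so

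$$c=G_\infty\Gamma^{\mathsf T}e.\tag{20}$$

## 4 LONG-TIME TAILS IN A MOVING TRAP

*The thermal force.* Use (8) for $\psi^i_\omega$ with $\varphi=\bar\psi^j_\omega$, and add the conjugate equation with $i$ and $j$ interchanged. The time-derivative and transport terms cancel, leaving

$$\theta^{-1}S_{ij}=e_j\cdot H(\psi^i_\omega)+e_i\cdot\overline{H(\psi^j_\omega)}-2(\psi^i_\omega,D(w)\bar\psi^j_\omega).\tag{21}$$

The first two terms are regular. In time, the last scalar product is

$$\int_\Omega dy\int d\tau\ \check\psi^i(y,\tau+t)\cdot D(w)\,\overline{\check\psi^j(y,\tau)}.$$

Since $\lambda(y,\tau+t)+\lambda(y,\tau)\gtrsim1+|t|$, (19) bounds the inner integral by a multiple of $(1+|t|)^{-3}\beta|\nabla w|$. We may thus apply (11) at each $y$ and integrate. Hence $S$ is regular, $S_0$ exists, and with $c=G_\infty\Gamma^{\mathsf T}e_i$,

$$\theta^{-1}(S_+)_{ij}=e_j\cdot H(c-\Psi^c)-2(c-\Psi^c,D(w)\Psi^j).\tag{22}$$

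Three observations simplify (22).

1. $H(c)=0$, because the pressure $-w\cdot c$ is constant on $\partial B$.
2. Equation (21) at $\omega=0$ gives
$$-e_j\cdot H(\Psi^c)+2(\Psi^c,D(w)\Psi^j)=c\cdot H(\Psi^j)-\theta^{-1}c\cdot S_0e_j.$$
3. We have $2(c,D(w)\Psi^j)=c\cdot\int_\Omega(\nabla w)^{\mathsf T}\Psi^j$. The remaining term $\int_{\mathbb R^3}\Psi^j\cdot\nabla(c\cdot w)$ vanishes, since $\Psi^j\in L^{7/2}$ is solenoidal and $\nabla w\in L^{7/5}$.

So (22) equals $c\cdot(\Gamma^{\mathsf T}-\theta^{-1}S_0)e_j$, that is,

$$S_+=\Gamma G_\infty(\theta\,\Gamma^{\mathsf T}-S_0).\tag{23}$$

*The susceptibility.* We next show that $i\omega\zeta$ is regular with zero tails. By (11), this holds for $i\omega$ times any local term. By (9), it therefore suffices to consider $i\omega(z,\psi^e_\omega)$, where $z=v\cdot\nabla(Jw)$ and $v$ is a fixed vector.

The field $Jw$ satisfies the differential equation in (3) on $\mathbb R^3$, with a smooth force $F_1$ supported in the shell. Differentiating that equation along $v$ gives $a(z,\varphi)=(h,\varphi)$ for $\varphi\in V$, where

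$$h=v\cdot\nabla F_1+\operatorname{div}\big[(w-Jw)\otimes z+z\otimes(w-Jw)\big].$$

The field $h$ is supported in the shell and has zero integral. By (4), $z\in V$, and $z_B=0$. Hence (8) gives

$$i\omega(z,\psi^e_\omega)=-(h,\psi^e_\omega).$$

The right side is regular. The left side tends to zero as $\omega\to0$, by (19), so $(h,\Psi^e)=0$ for every $e$. The tail $-(h,c-\Psi^c)$ therefore vanishes, and the tail at $-\infty$ vanishes by (18).

Consequently $\chi$ is regular, with $\chi(0)=I/k$ and zero tails. Equations (10) and (11) give $\hat C_+=S_+/k^2$. Together with (23) and the high-frequency estimate of Section 2, this **proves (2) under (S1) and (S2)**, once the units are restored.

The formula has a simple interpretation. An impulse left in the fluid is at distance $|U|t$ after time $t$, far outside its own viscous core. It reaches the particle only through its dipole field $G_\infty/(\rho t^3)$. The left factor $\Gamma$ turns this flow into a force, and $k_BT\,\Gamma^{\mathsf T}-S_0$ is the correlation of the impulse with the earlier thermal force.

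The full mean square displacement along a unit vector $e$ follows at once:

$$(e\cdot U)^2t^2+2e\cdot C(0)e-2\,e\cdot Ae\ t^{-3}+o(t^{-3}).\tag{24}$$

The VAF is $C_v=-\ddot C$. For any smooth $\phi$ with compact support in $(0,\infty)$, two integrations by parts give

$$\lim_{t\to\infty}t^5\int C_v(ts)\phi(s)\,ds=-12A\int s^{-5}\phi(s)\,ds.\tag{25}$$

In this averaged sense, the $t^{-7/2}$ tail of the VAF is replaced by $-12At^{-5}$.

## 5 OSCILLATOR IN A SLOWLY MOVING TRAP

Fix $B$, $m$ and $k$, and let $|U|$ be small. In this section the constants and the shell defining $J$ are independent of $U$. We use the following estimate for the Oseen system $-\Delta u\pm U\cdot\nabla u+\nabla p=f$, $\operatorname{div}u=0$ in $\mathbb R^3$ [14, Theorem VII.4.1]. For $1<q<2$, its solution in $L^6$ satisfies

$$|U|^{1/2}\|u\|_{2q/(2-q)}+|U|^{1/4}\|\nabla u\|_{4q/(4-q)}\lesssim\|f\|_q .\tag{26}$$

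*The steady flow.* Let $F$ be the steady force exerted on the fluid. Testing (3) with $w$, which (4) permits, gives $\|\nabla w\|^2=F\cdot U$. Testing with fixed fields of compact support gives $|F|\lesssim\|\nabla w\|+\|\nabla w\|^2$. Hence $\|\nabla w\|\lesssim|U|$.

Apply (26) to $Jw$. Its source $F_1-Jw\cdot\nabla Jw$ has $L^q$ norm at most a multiple of $|U|+|U|\,\|Jw\|_{2q/(2-q)}$. The last term is finite by (4) and can be absorbed on the left. Taking $q=6/5$ and $q=12/11$, we obtain

$$\varepsilon:=\|w\|_3\lesssim|U|^{1/2},\qquad \|\nabla Jw\|_{3/2}\lesssim|U|^{3/4}.\tag{27}$$

Integration by parts and Sobolev's inequality give $|(u\cdot\nabla w,\bar u)|\lesssim\varepsilon\|\nabla u\|^2$ for $u\in V$.

*Stability.* By the last estimate, the Lax–Milgram lemma solves $(\mu+\mathcal L)\psi=f$ with zero boundary values for $\mu>0$, and $\|\nabla\psi\|\lesssim\|f\|_{6/5}$. Letting $\mu\to0$ proves (S2).

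For (S1), suppose $b_s(u,\cdot)=0$ with $\operatorname{Re}s\geq0$, $s\neq0$. Put $E=\|\nabla u\|$ and $v=u_B$, so that $|v|\lesssim E$. The real part and the modulus of $b_s(u,\bar u)=0$ give

$$E^2\lesssim|U||v|\|u\|,\qquad |s|\|u\|^2\lesssim|v|^2/|s|+E^2+\|u\|E .$$

If $|s|\ge1$, the second inequality yields $\|u\|\lesssim E$. If $|s|\le1$, it yields $\|u\|\lesssim E/|s|$, while testing with fixed fields of compact support gives $k|v|/|s|\lesssim E$. In both cases $|v|\|u\|\lesssim E^2$. Thus $E^2\lesssim|U|E^2$, and $u=0$ for small $|U|$.

*The amplitude.* For small $\omega$, (8) with a fixed test field gives $|H(\psi^e_\omega)|\lesssim\|\nabla\psi^e_\omega\|$. Inserting this in (21), we find $\|\nabla\psi^e_\omega\|\lesssim|e|$, and the last term of (21) is $O(\varepsilon)$. These bounds pass to $\omega=0$.

As $U\to0$, every weak limit of $\Psi^e$ solves the exterior Stokes problem with boundary value $e$, whose solution is unique. By (8), $H(\Psi^e)\to\Gamma_0e$, where $\Gamma_0$ is the symmetric positive definite Stokes resistance matrix. Equation (21) then gives $S_0\to2\theta\Gamma_0$.

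The field $J\Psi^e$ solves the Oseen system with a source in the shell that is $O(1)$ in $L^2$, plus the source $2D(J\Psi^e)w$, which is $O(\varepsilon)$ in $L^{6/5}$. So (26) gives $\|J\Psi^e\|_3\lesssim|U|^{-1/2}$. With (27),

$$\int|\nabla w||\Psi^e|\lesssim|U|+|U|^{3/4}|U|^{-1/2}\to0,$$

and hence $\Gamma\to\Gamma_0$. Therefore (2) holds for all sufficiently small $U\ne0$ with no stability hypothesis, and

$$A=-\frac{k_BT}{\rho k^2}\,\Gamma_0G_\infty\Gamma_0+o(|U|^{-3}).\tag{28}$$

This matrix is nonsingular, so the exponent $3$ is exact. For a sphere $\Gamma_0=\gamma I$, and the tails along and across the motion are

$$C_\parallel(t)\simeq-\frac{k_BT\gamma^2}{2\pi\rho k^2|U|^3t^3},\qquad C_\perp(t)\simeq\frac{k_BT\gamma^2}{4\pi\rho k^2|U|^3t^3}.\tag{29}$$

Here $t\to\infty$ is taken first, and the relative errors of the coefficients vanish as $U\to0$. The ratio of $C_\parallel$ to (1) is $6\sqrt\pi\,(\nu/|U|^2t)^{3/2}$, so the two expressions cross at a time of order $\nu/|U|^2$.

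## 6 CONCLUSION

The long-time fluctuations of a particle in a moving trap differ from those in a resting trap at any nonzero speed for which the steady state is linearly stable. The $t^{-3/2}$ tail obtained from the Boussinesq force [3, 5] is absent. It is replaced by the law (2), which holds for any smooth shape and includes the full interaction of the fluctuations with the wake. All details of the flow enter through the two matrices $\Gamma$ and $S_0$. For a slowly dragged sphere the tail is explicit, and its transverse component has the opposite sign to the equilibrium tail. The limits $U\to0$ and $t\to\infty$ do not commute.

Like [3, 5], the result concerns linearized thermal fluctuations and a fixed orientation of the particle. It describes the stationary state and not the start of the trap from rest. The VAF tail is established in the averaged form (25). The nonvanishing of $A$ is proved for slow traps, while at higher speeds its value must be obtained from $\Gamma$ and $S_0$.

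## References

[1] L. D. Landau, E. M. Lifshitz, Sov. Phys. JETP 5 (1957) 512.

[2] E. H. Hauge, A. Martin-Löf, J. Stat. Phys. 7 (1973) 259.

[3] H. J. H. Clercx, P. P. J. M. Schram, Phys. Rev. A 46 (1992) 1942.

[4] T. Franosch et al., Nature 478 (2011) 85.

[5] L. Glod, G. Vasziová, J. Tóthová, V. Lisý, Brownian oscillators driven by correlated noise in a moving trap, arXiv:1202.4429.

[6] T. Sano, J. Fluid Mech. 112 (1981) 433.

[7] P. M. Lovalenti, J. F. Brady, J. Fluid Mech. 256 (1993) 561; 293 (1995) 35.

[8] C. J. Lawrence, R. Mei, J. Fluid Mech. 283 (1995) 307.

[9] M. D. Łasica, J. G. M. Kuerten, S. K. F. Stoter, Fluid memory beyond creeping flow: a history kernel for a sphere at finite Reynolds numbers, arXiv:2611.04606.

[10] Y. Kaneda, Physica A 101 (1980); J. J. Hermans, Physica A 109 (1981).

[11] K. Miyazaki, D. Bedeaux, Physica A 217 (1995) 53.

[12] T. Kobayashi, Y. Shibata, Math. Ann. 310 (1998) 1.

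[13] J. Chover, P. Ney, S. Wainger, J. Analyse Math. 26 (1973) 255.

[14] G. P. Galdi, An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.
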